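\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem*{remark}{Remark}

\newcommand{\bbn}{\mathbb{N}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\ca}{\textrm{-}\mathsf{CA}_0}
\newcommand{\msoind}{\mathsf{MSO}\textrm{-}\mathsf{IND}}
\newcommand{\sdet}[1]{(\mathbf{\Sigma^0_2})_{#1}\textrm{-}\mathrm{Det}}
\newcommand{\rfn}{\mathrm{RFN}_{\Pi^1_3}(\Pi^1_2\ca)}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\MSO}{\mathrm{MSO}}
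\newcommand{\Ii}{\mathcal{I}}

\title{How much can a sentence about the binary tree say?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ko{\l}odziejczyk and Michalewski proved that over $\Pi^1_2$-comprehension, Rabin's decidability theorem is equivalent to $\Pi^1_3$-reflection for $\Pi^1_2$-comprehension. We show that this correspondence holds one sentence at a time. Over $\aca$ with induction for monadic formulas, a $\Pi^1_3$ sentence is equivalent to a true MSO sentence about the binary tree if and only if it is provable from $\Pi^1_2$-comprehension. The reason is that as soon as one parity game is undetermined, the tree interprets the entire ambient model of second-order arithmetic.

It follows that over $\aca$, the reflection principle is implied by the mere existence of a $\Sigma^1_k$ definition for the set of true MSO sentences of a suitable fixed depth. We also consider set quantifiers restricted to a Turing ideal. If the ideal is principal or closed under jump, the resulting theory is either the usual one or recursively isomorphic to the full second-order theory of the ideal. Over all ideals, the Turing degrees that occur are exactly $\mathbf 0$ and the degrees $\ge\mathbf 0^{(\omega)}$.
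\end{abstract}

\section{Introduction}

By a theorem of Rabin \cite{rabin}, there is an algorithm that decides S2S, the monadic second order (MSO) theory of the infinite binary tree. The algorithm is elementary to describe, but its correctness rests on the determinacy of infinite games, and hence on strong set existence axioms.

Ko{\l}odziejczyk and Michalewski \cite{km} measured this strength. Building on \cite{mollerfeld,hm,mt}, they proved that five statements are equivalent over $\Pi^1_2\ca$: positional determinacy of parity games, determinacy of boolean combinations of $\mathbf{\Sigma^0_2}$ sets, complementation of tree automata, decidability of the $\Pi^1_3$ fragment of S2S, and the reflection principle $\rfn$. Pacheco and Yokoyama \cite{py} later proved the equivalence between determinacy and reflection in $\aca$. The corresponding analysis for infinite words is in \cite{kmps}.

These results concern S2S as a whole. Taranovsky \cite{taranovsky} noted that by \cite{km}, S2S and the $\Pi^1_3$ theorems of $\Pi^1_2\ca$ are also equivalent as axiom schemes. None of this says what an individual MSO sentence can express, or what the monadic theory looks like in a model where determinacy fails. An instance of the second question goes back to Avigad and Gasarch \cite{gasarch}, who asked what happens when set quantifiers range over the computable, the arithmetical or the hyperarithmetical sets.

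We address both questions by showing that a failure of determinacy lets the tree interpret the ambient model, without parameters and with its sets as well as its numbers. Our main result, Theorem \ref{thm:local}, is the following consequence. Let $\mathsf B$ be $\aca$ with induction for MSO formulas, an addition that holds in every $\omega$-model. Then \emph{a $\Pi^1_3$ sentence is provable in $\Pi^1_2\ca$ exactly if it is equivalent over $\mathsf B$ to a sentence of S2S}. For example, each of Kruskal's theorem, $\Sigma^1_1$-choice and the consistency of $\Pi^1_1\ca$ is equivalent to a single MSO sentence.

The interpretation also strengthens the five-fold equivalence itself. Theorem \ref{thm:global} lowers its base theory to $\aca$ and weakens ``decidable'' to ``$\Sigma^1_k$-definable'', for any $k$, at the price of a larger fixed fragment of MSO. Finally, we compute the three theories of Avigad and Gasarch. Their degrees are those of $\emptyset^{(\omega)}$, $\emptyset^{(\omega+\omega)}$ and $\mathcal O^{(\omega)}$, respectively.

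Our method of counting is adapted from the work of Boja\'nczyk, Parys and Toru\'nczyk \cite{bpt} on MSO with the unbounding quantifier, and from its sequel \cite{bdgpv}. They compare the dimensions of sequences of vectors by asking on which sets of positions the coordinates are bounded. We have no such quantifier. We show that an arbitrary failure of countable choice can take its place, whatever the pattern of the failure.

Section \ref{sec:basic} fixes notation and lists the results that we quote. Section \ref{sec:choice} turns a failure of determinacy into a failure of choice, Section \ref{sec:counting} uses the latter to count, and Section \ref{sec:interpretation} builds the interpretation. We apply it to Turing ideals in Section \ref{sec:ideals} and to reflection in Section \ref{sec:reflection}. Section \ref{sec:further} lists the hypotheses that we were unable to remove.

\section{Basic notions}\label{sec:basic}

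\subsection{Second-order arithmetic}

For the language $L_2$ and the theories $\rca$, $\aca$, $\mathsf{ATR}_0$ and $\Pi^1_2\ca$, see \cite{simpson}. The sentence $\rfn$ says that every $\Pi^1_3$ sentence provable in $\Pi^1_2\ca$ is true. A \emph{Turing ideal} is a nonempty family $\Ii\subseteq\mathcal P(\omega)$ closed under join and downwards under $\le_T$. Turing ideals are the $\omega$-models of $\rca$, and those closed under jump are the $\omega$-models of $\aca$. An ideal is \emph{principal} if it has the form $\{X: X\le_T A\}$.

\paragraph{Notational convention.} We write $\bbn$ for the numbers of the theory in which we reason and $\omega$ for the standard numbers. The letters $n,k,r$ are reserved for elements of $\omega$. ``Almost all'' means ``all but finitely many''.

\subsection{MSO}

MSO formulas are evaluated in $(\{0,1\}^*,S_0,S_1)$ and identified with their natural translations into $L_2$. The prefix order, and hence finiteness, is definable in the usual way. A tuple of sets of nodes is called a \emph{labelled tree}.

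We identify $i\in\bbn$ with the node $0^i$, so that MSO can speak about $(\bbn,<)$ and its subsets. We identify a sequence $\vec T=\langle T_i\rangle_{i\in\bbn}$ of labelled trees with a single labelled tree which has $T_i$ as its subtree at $0^i1$. Thus MSO can quantify over such sequences. By relativizing an MSO formula $\psi$ to a subtree, it can also express $\psi(T_i)$ with $i$ a variable. All of this is available in $\rca$.

As in \cite{kmps}, the \emph{depth} of a formula in negation normal form is the greatest number of alternating blocks of $\wedge/\forall$ and $\vee/\exists$ on a branch of its syntactic tree. For each $r\in\omega$, $\rca$ has a truth definition for MSO formulas of depth at most $r$. A family of formulas is \emph{uniform} if its members are primitive recursive in their index and have bounded depth. When the index is a formal variable, members of a uniform family are evaluated by means of the truth definition.

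\begin{definition}
The scheme $\msoind$ consists of the MSO sentences
\[\forall\bar X\,\bigl[\psi(0,\bar X)\wedge\forall i\,(\psi(i,\bar X)\Rightarrow\psi(i+1,\bar X))\Rightarrow\forall i\,\psi(i,\bar X)\bigr],\]
where $\psi$ is an MSO formula and $i$ ranges over $\bbn$. We put $\mathsf B=\aca+\msoind$.
\end{definition}

\emph{Finite choice} for an MSO formula $\psi(T,Y)$ is the following statement: for all $d$ and $\vec T$, if $\forall i\!<\!d\,\exists Y\,\psi(T_i,Y)$, then $\exists\vec Y\,\forall i\!<\!d\,\psi(T_i,Y_i)$.

\begin{lemma}\label{lem:ind}
Over $\rca$, a single instance of $\msoind$ implies $\Sigma^0_2$-induction. For each $\psi$, a single instance implies finite choice for $\psi$.
\end{lemma}

\begin{proof}
Given $\exists u\,\forall v\,\delta(i,u,v)$ with $\delta$ bounded, let $X=\{0^i10^u10^v:\delta(i,u,v)\}$. The given formula is then a fixed MSO property of $i$ and $X$. For finite choice, use induction on $j$ in the MSO formula $\exists\vec Y\,\forall i\!<\!\min(j,d)\,\psi(T_i,Y_i)$.
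\end{proof}

\subsection{Games}

A \emph{tree game of index $x$} assigns to every node of $\{0,1\}^*$ an owner, $\exists$ or $\forall$, and a rank $\le x$. We code it by $x+1$ sets, in such a way that every $(x+1)$-tuple codes a game. Play starts at the root, and the owner of the current node chooses one of its sons. The resulting branch is won by $\exists$ (resp.\ $\forall$) if for some even (resp.\ odd) $y$, rank $y$ occurs infinitely often and from some point on no smaller rank occurs. A strategy is coded by the set of nodes at which it goes right.

\begin{definition}
$\D_x$ is the MSO sentence ``in every tree game of index $x$, one of the players has a winning strategy''.
\end{definition}

The family $\D_x$ is uniform, and $\D_0$ is trivial. As in \cite{km}, $\sdet{x}$ denotes determinacy at level $x$ of the difference hierarchy over $\mathbf{\Sigma^0_2}$ in Baire space. In $\aca$, $\sdet{x}$ implies $\D_x$ and follows from $\D_{x+2}$ (see \cite[Section 2.3]{km} and \cite[Lemma 4.2]{nmt}). We may therefore quote earlier results in terms of $\D_x$.

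\begin{theorem}[\cite{km}, Corollary 3.3, Theorem 5.1, Lemma 4.6, Theorem 6.1]\label{thm:km}\leavevmode
\begin{itemize}
\item[(a)] In $\aca$, positional determinacy of all parity games implies complementation for tree automata, which implies $\forall x\,\D_x$. It also implies decidability of each fixed level of the alternation hierarchy of MSO.
\item[(b)] $\Pi^1_2\ca$ proves that if parity games of index $(0,x)$ are positionally determined, then so are those of index $(0,x+1)$.
\item[(c)] $\aca+\{\D_n:n\in\omega\}$ axiomatizes the $\Pi^1_3$ consequences of $\Pi^1_2\ca$.
\end{itemize}
\end{theorem}

The last assertion of (a) is stated in \cite{km} for prenex classes. Its proof translates formulas into automata one alternation at a time, and applies equally to bounded depth.

\begin{theorem}[\cite{py}, Theorem 16]\label{thm:py}
$\aca$ proves $\forall x\,\D_x\Leftrightarrow\rfn$.
\end{theorem}

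The next fact is implicit in \cite{km} and was pointed out in \cite{taranovsky}.

\begin{proposition}\label{prop:true}
Every true MSO sentence is provable in $\aca+\D_n$ for some $n\in\omega$.
\end{proposition}

\begin{proof}
On a given sentence, the decision procedure complements finitely many automata. By the proof of \cite[Theorem 3.2]{km}, each complementation is justified in $\aca$ by positional determinacy for the index of that automaton. The remaining steps are verified in $\aca$ \cite[proof of Theorem 5.1]{km}. Positional determinacy for a standard index is a $\Pi^1_3$ sentence, so by Theorem \ref{thm:km}(b) and (c) it follows from some $\D_n$.
\end{proof}

\section{Choice vs determinacy}\label{sec:choice}

We first replace determinacy by a principle whose failure is easier to exploit. A \emph{solution} of a tree game consists of a bit and a strategy for each of the two players. The bit must say whether that player has a winning strategy, and if it says yes, the strategy must be winning. We code a solution by four sets, reading the bits at the root. Every game has a solution, whether or not it is determined.

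\begin{definition}
Let $\vec T$ be a sequence of tree games of index $x$ and let $B\subseteq\bbn$. We say that $\langle T_i\rangle_{i\in B}$ is \emph{solvable}, and write $\Sol_x(\vec T,B)$, if there is a sequence $\vec Y$ such that $Y_i$ is a solution of $T_i$ for all $i\in B$. The sentence $\Ch_x$ is $\forall\vec T\,\Sol_x(\vec T,\bbn)$.
\end{definition}

Both $\Sol_x$ and $\Ch_x$ are uniform families of MSO formulas, and each $\Ch_n$ is true. A constant sequence is solvable. A sequence obtained from a solvable one by reindexing along a function is solvable as well.

\begin{lemma}\label{lem:choice}
$\rca$ proves that for $x\ge1$, $\Ch_x$ implies $\aca$ and $\forall y\!<\!x\,(\D_y\Rightarrow\D_{y+1})$.
\end{lemma}

\begin{proof}
Given $f\colon\bbn\to\bbn$, let $T_m$ be a game in which nodes of depth $i$ have rank $0$ if $m\in\{f(0),\dots,f(i-1)\}$, and rank $1$ otherwise. Player $\exists$ wins $T_m$ iff $m$ is in the range of $f$. So $\Ch_x$ yields the range of $f$, and $\aca$ follows.

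The rest is a variant of the usual induction on ranks (cf.\ \cite[Lemma 4.6]{km}). Assume $\D_y$, where $y<x$. Let $G$ have index $y+1$, and let $G_v$ be the subgame rooted at $v$. By $\Ch_x$, the set $W$ of those $v$ for which $\forall$ wins $G_v$ exists, together with winning strategies $\langle\sigma_v\rangle_{v\in W}$. Suppose that the root is not in $W$. We find a winning strategy for $\exists$.

Call a node a \emph{stop} if it is in $W$ or has rank $0$. For $v\notin W$, obtain $H_v$ from $G_v$ by changing ranks as follows. The node $v$ gets rank $1$. If $w$ is the first stop after $v$ on some branch, then the entire subtree at $w$ gets rank $1$ if $w\in W$, and rank $0$ otherwise.

The game $H_v$ is determined. If $y=0$, then $\exists$ wins exactly the branches that reach rank $0$. This is an open game on the binary tree, and such games are determined in $\aca$. If $y\ge1$, we may replace rank $0$ by rank $2$ without changing the winner of any branch, because rank $0$ occurs only on entire subtrees. Subtracting $1$ from all ranks and exchanging the players then gives a game of index $y$.

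Suppose that $\forall$ has a winning strategy in $H_v$. If a play following it reaches a stop after $v$, then the first such stop $w$ is in $W$. Switching to $\sigma_w$ at that point wins $G_v$, contrary to $v\notin W$. So $\exists$ wins every $H_v$, and $\Ch_x$ provides winning strategies $\langle\rho_v\rangle_{v\notin W}$.

In $G$, let $\exists$ follow $\rho_v$, where $v$ is the most recent stop, or the root if there has been none. The strategy $\rho_v$ ensures that the next stop, if there is one, is outside $W$. So the strategy is well defined, and all stops visited have rank $0$. A play with infinitely many stops is therefore won by $\exists$. Any other play ends with a branch of some $H_v$ that follows $\rho_v$ and has no stop after $v$, so it too is won by $\exists$.
\end{proof}

\section{Counting}\label{sec:counting}

An infinite set $F=\{f_0<f_1<\cdots\}\subseteq\bbn$ determines the \emph{blocks} $F_p=[f_p,f_{p+1})$, $p\in\bbn$. Our aim in this section is to express that the blocks of a set eventually have constant length. All games have index $x$, and we often omit $x$ from the notation.

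A \emph{selector} of $C\subseteq\bbn$ with respect to $F$ is a set $S\subseteq C\cap[f_0,\infty)$ with exactly one element $S(p)$ in each block $F_p$. For selectors $S,S'$ and sequences of games $\vec T,\vec T'$, write $(\vec T,S)\sim_F(\vec T',S')$ if for every $P\subseteq\bbn$,
\[\langle T_{S(p)}\rangle_{p\in P}\text{ is solvable}\quad\Leftrightarrow\quad\langle T'_{S'(p)}\rangle_{p\in P}\text{ is solvable}.\]
This is an MSO property. It says that $\Sol_x(\vec T,S\cap B)\Leftrightarrow\Sol_x(\vec T',S'\cap B)$ for every union $B$ of blocks of $F$.

\begin{definition}
$C\preceq_F C'$ holds if for every $\vec T$ there is $\vec T'$ such that for every selector $S$ of $C$ there is a selector $S'$ of $C'$ with $(\vec T,S)\sim_F(\vec T',S')$.
\end{definition}

The relation $\preceq_F$ is clearly transitive. It is the analogue of the comparison by ``asymptotic mixes'' in \cite{bpt}, with solvability in place of boundedness.

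Let $\Ind_x$ be the conjunction of three instances of $\msoind$ supplied by Lemma \ref{lem:ind}. The first gives $\Sigma^0_2$-induction. The other two give finite choice of the witnesses $\vec Y$ and $S'$, respectively, in the formulas
\begin{gather}
\text{``$Y_i$ is a solution of $T_i$ for all $i\in B$'',}\label{eq:fc1}\\
\text{``$S'$ is a selector of $C'$ and $(\vec T,S)\sim_F(\vec T',S')$''.}\label{eq:fc2}
\end{gather}
In each case, the remaining free variables together form one labelled tree. The family $\Ind_x$ is uniform.

\begin{theorem}\label{thm:num}
There is a uniform family of MSO formulas $\Num_x(X)$ for which $\rca$ proves the following. If $\Ind_x$ holds and $\Ch_x$ fails, then for all $X\subseteq\bbn$, $\Num_x(X)$ holds iff $X$ is infinite and almost all of its blocks have the same length.
\end{theorem}

For the rest of the section we reason in $\rca$ and assume $\Ind_x\wedge\neg\Ch_x$. Fix a sequence of games $\langle U_a\rangle_{a\in\bbn}$ that is not solvable.

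\begin{lemma}\label{lem:dim}\leavevmode
\begin{itemize}
\item[(a)] If $|C\cap F_p|\le|C'\cap F_p|$ for all $p$, then $C\preceq_F C'$.
\item[(b)] If there is $d$ such that $|C\cap F_p|=d+1$ and $|C'\cap F_p|=d$ for all $p$, then $C\not\preceq_F C'$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), map the $j$-th element of $C\cap F_p$ to the $j$-th element of $C'\cap F_p$, and transport games and selectors along this map.

We prove (b). If $d=0$, then $C$ has a selector and $C'$ has none, so let $d\ge1$. Enumerate all $(d+1)$-tuples of numbers as $(a_0(p),\dots,a_d(p))$, $p\in\bbn$. For $j\le d$, let $S_j$ select the $j$-th element of $C$ in each block, counting from $0$. Define $\vec T$ so that
\[T_{S_j(p)}=U_{a_j(p)}\qquad(j\le d,\ p\in\bbn).\]
Suppose that $C\preceq_F C'$, and take the corresponding $\vec T'$. Finite choice for \eqref{eq:fc2} gives a sequence $\langle S'_j\rangle_{j\le d}$ of selectors of $C'$ with $(\vec T,S_j)\sim_F(\vec T',S'_j)$. For $i<j\le d$ and $a\in\bbn$, put
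\[P_{ij}^a=\{p: S'_i(p)=S'_j(p)\text{ and }a_i(p)=a\}.\]

\begin{claim}
The sequence $\langle U_{a_j(p)}\rangle_{p\in P^a_{ij}}$ is solvable.
\end{claim}
Indeed, on $P^a_{ij}$ the sequence $T_{S_i(p)}$ is constantly $U_a$, so it is solvable. Hence so is $T'_{S'_i(p)}$. On $P^a_{ij}$ this is the same sequence as $T'_{S'_j(p)}$, and therefore $T_{S_j(p)}=U_{a_j(p)}$ is solvable there too. This proves the Claim.

Call a tuple $(b_0,\dots,b_m)$ with $m\le d$ \emph{free} if there are no $i<j\le m$ and $p\in P_{ij}^{b_i}$ such that $a_j(p)=b_j$. This is a $\Pi^0_1$ property, and every tuple of length $1$ has it.

Suppose that $(b_0,\dots,b_{j-1})$ is free, $j\le d$, and no extension by one entry is free. Then for every $b$ there are $i<j$ and $p\in P_{ij}^{b_i}$ with $a_j(p)=b$. By the Claim and finite choice for \eqref{eq:fc1}, there is a single family $\langle Y_{i,p}\rangle$ such that $Y_{i,p}$ is a solution of $U_{a_j(p)}$ whenever $i<j$ and $p\in P_{ij}^{b_i}$. Given $b$, search for a pair $(i,p)$ as above and take $Y_{i,p}$. By $\Delta^0_1$-comprehension this solves $\langle U_b\rangle_{b\in\bbn}$, a contradiction.

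So by $\Sigma^0_2$-induction there is a free tuple $(b_0,\dots,b_d)$. It equals $(a_0(p),\dots,a_d(p))$ for some $p$. Since $|C'\cap F_p|=d$, we have $S'_i(p)=S'_j(p)$ for some $i<j\le d$. Then $p\in P_{ij}^{b_i}$ and $a_j(p)=b_j$, which contradicts freeness.
\end{proof}

Lemma \ref{lem:dim} does not say when $\preceq_F$ fails for blocks of unbounded size. We get around this by also comparing a set with a copy of itself from which one element of each block has been removed, a device taken from \cite{bdgpv}.

\begin{proof}[Proof of Theorem \ref{thm:num}]
A \emph{test} for an infinite set $X$ is an infinite $F\subseteq X$ that contains no two consecutive elements of $X$. Given a test, let $L$ be the union of the blocks of $X$ that begin at elements of $F$, and let $R$ be the union of the blocks of $X$ that immediately follow these. Each block of $F$ contains exactly one block from $L$ and one from $R$. The set $R\setminus X$ has one element fewer than $R$ in each block of $F$.

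Let $\Num_x(X)$ say that $X$ is infinite and that there is $m$ such that every test $F\subseteq[m,\infty)$ satisfies
\[R\preceq_F L\quad\text{and}\quad R\not\preceq_F R\setminus X.\]
If all blocks of $X$ beyond $m$ have length $d+1$, these two conditions hold by parts (a) and (b) of Lemma \ref{lem:dim}, respectively.

Conversely, let $m$ witness $\Num_x(X)$, and suppose that $|X_p|<|X_{p+1}|$ for infinitely many $p$. Choose a test $F\subseteq[m,\infty)$ consisting of left endpoints of such blocks $X_p$. Then $L\preceq_F R\setminus X$ by Lemma \ref{lem:dim}(a). Together with $R\preceq_F L$ this gives $R\preceq_F R\setminus X$, a contradiction. So the lengths $|X_p|$ are eventually nonincreasing. By the $\Sigma^0_1$ least number principle, they are eventually constant.
\end{proof}

\section{Interpreting arithmetic}\label{sec:interpretation}

A \emph{number code} is an infinite $X\subseteq\bbn$ almost all of whose blocks have the same length $\ell(X)$. Its \emph{value} is $\mathrm{val}(X)=\ell(X)-1$. Numbers are represented in a similar way in \cite{bpt}. We also let every infinite $Z\subseteq\bbn$ code the class
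\[[Z]=\{m:\text{infinitely many blocks of $Z$ have length }m+1\}.\]
For a Turing ideal $\Ii$, let $\Pi^0_2(\Ii)$ be the family of sets that are $\Pi^0_2$ in some member of $\Ii$.

\begin{theorem}\label{thm:interpretation}
To each $L_2$ formula $\sigma(\bar m,\bar A)$ one can effectively assign a uniform family of MSO formulas $\sigma^{[x]}(\bar X,\bar Z)$ with the following properties.
\begin{itemize}
\item[(a)] $\aca$ proves that if $\Ind_x\wedge\neg\Ch_x$, then for all number codes $\bar X$ and infinite $\bar Z$,
\[\sigma^{[x]}(\bar X,\bar Z)\Leftrightarrow\sigma(\mathrm{val}(\bar X),[\bar Z]).\]
If $\sigma$ has no set variables, this is provable in $\rca$.
\item[(b)] If a Turing ideal $\Ii$ satisfies $\neg\Ch_n$, then $\sigma\mapsto\sigma^{[n]}$ is a parameter-free interpretation of $(\omega,\Pi^0_2(\Ii))$ in the binary tree with set quantifiers ranging over $\Ii$.
\end{itemize}
\end{theorem}

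\begin{proof}
Reason in $\rca$ and assume $\Ind_x\wedge\neg\Ch_x$. By Theorem \ref{thm:num}, $\Num_x$ defines the number codes, and every number is the value of a code. Below, $X$ and $Y$, with or without decorations, range over number codes.

\emph{Order.} We have $\ell(X)\le\ell(Y)$ iff almost every block of $Y$ meets $X$. The forward direction is clear. If $\ell(X)>\ell(Y)$, then sufficiently far out, any $\ell(X)$ consecutive blocks of $Y$ contain only $\ell(Y)$ elements of $X$, so one of them misses $X$. In particular, equality of lengths, the length $1$ and the successor on lengths are definable.

\emph{Addition.} We have $\ell(X_1)+\ell(X_2)=\ell(X_3)$ iff there are $Y_1,Y_2,Y_3$ with $\ell(Y_i)=\ell(X_i)$ and arbitrarily large $u<v<w$ such that $[u,v)$, $[v,w)$ and $[u,w)$ are blocks of $Y_1$, $Y_2$ and $Y_3$, respectively. The backward direction is clear. For the forward direction, write $\ell_i=\ell(X_i)$, take $Y_1=\ell_1\bbn$, $Y_2=\ell_1+\ell_2\bbn$ and $Y_3=\ell_3\bbn$, and let $u$ be a multiple of $\ell_1\ell_2\ell_3$.

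\emph{Multiplication.} The length $\ell(X)$ divides $\ell(Y)$ iff some $X'$ with $\ell(X')=\ell(X)$ contains almost all elements of $Y$. As is well known, divisibility and addition define multiplication: $\ell^2+\ell$ is the least common multiple of $\ell$ and $\ell+1$, and $2\ell\ell'=(\ell+\ell')^2-\ell^2-\ell'^2$. The operations on values are definable from those on lengths by shifting by $1$.

\emph{Membership.} We have $\mathrm{val}(X)\in[Z]$ iff some $X'$ with $\ell(X')=\ell(X)$ has infinitely many blocks in common with $Z$. The backward direction is again clear. For the forward direction, infinitely many blocks of $Z$ of length $\ell(X)$ begin in the same residue class modulo $\ell(X)$, by the infinite pigeonhole principle, which follows from $\Sigma^0_2$-induction. Let $X'$ be that class.

\emph{Sets.} Every class of the form $\{m:\langle m,t\rangle\in E\text{ for infinitely many }t\}$, with $E$ a set, equals $[Z]$ for some $Z$. To see this, let the $s$-th block of $Z$, for $s=\langle m,t\rangle$, have length $m+1$ if $s\in E$ and length $s+1$ otherwise. The second case produces each length at most once, so it does not affect $[Z]$. In particular, every set has a code. Conversely, $[Z]$ is $\Pi^0_2$ in $Z$. Thus in $\aca$ the classes $[Z]$ are exactly the sets, and in a Turing ideal $\Ii$ they are exactly the members of $\Pi^0_2(\Ii)$.

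Now write $\sigma$ in relational form. Obtain $\sigma^{[x]}$ by replacing atomic formulas with the definitions above, letting number quantifiers range over $\Num_x$, and letting set quantifiers range over infinite subsets of $\bbn$. Both assertions follow by induction on $\sigma$. For (b), note that $\Ind_n$ holds in every $\omega$-model.
\end{proof}

\section{Turing ideals}\label{sec:ideals}

Let $\MSO(\Ii)$ be the set of MSO sentences that are true when set quantifiers range over the Turing ideal $\Ii$. Let $\mathrm{Th}(\Ii)$ be the $L_2$ theory of $(\omega,\Ii)$.

\begin{theorem}\label{thm:ideals}\leavevmode
\begin{itemize}
\item[(a)] If $\Ii$ satisfies $\aca+\{\D_n:n\in\omega\}$, then $\MSO(\Ii)$ is S2S. Otherwise, $\MSO(\Ii)$ computes $\emptyset^{(\omega)}$.
\item[(b)] In the second case, if $\Ii$ is closed under jump or principal, then $(\omega,\Ii)$ is interpretable in the tree without parameters, and $\MSO(\Ii)$ is recursively isomorphic to $\mathrm{Th}(\Ii)$.
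\item[(c)] The Turing degrees of the theories $\MSO(\Ii)$ are exactly $\mathbf 0$ and the degrees $\ge\mathbf 0^{(\omega)}$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The first case is Proposition \ref{prop:true}. In the second case some $\Ch_n$ fails by Lemma \ref{lem:choice}, and Theorem \ref{thm:interpretation}(b) applies.

(b) It is enough to give the interpretation. The two theories are then many-one reducible to each other, hence one-one reducible by padding, and Myhill's theorem applies. If $\Ii$ is closed under jump, then $\Pi^0_2(\Ii)=\Ii$ and we are done.

Let $\Ii=\{X:X\le_T A\}$. We have to define $\Ii$ inside $\Pi^0_2(\Ii)$. The $A$-c.e.\ subsets of $\omega$ are the sets $\{i:T_i\ne\emptyset\}$, where $\vec T\in\Ii$ is a sequence of sets of nodes, so MSO can quantify over them. For $F,C,C'\in\Ii$, write $C\trianglelefteq_F C'$ if for every $A$-c.e.\ $W\subseteq C$ there is an $A$-c.e.\ $W'\subseteq C'$ such that $|W\cap F_p|$ and $|W'\cap F_p|$ have the same parity for almost all $p$. This is an MSO property, because all finite sets are in $\Ii$.

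\begin{claim}
$C\trianglelefteq_F C'$ iff $|C\cap F_p|\le|C'\cap F_p|$ for almost all $p$.
\end{claim}
From right to left, copy $W$ as in Lemma \ref{lem:dim}(a). The other direction is the diagonalization familiar from the Ershov hierarchy. Suppose that the inequality fails at $p_0<p_1<\cdots$, and let $W_e^A$ be the $e$-th $A$-c.e.\ set. For $p=p_{\langle e,t\rangle}$, put into $W$ the first $|W^A_e\cap C'\cap F_p|+1$ elements of $C\cap F_p$. Then $W$ is $A$-c.e., and no $W_e^A\subseteq C'$ can serve as $W'$. This proves the Claim.

Call an infinite $Z\in\Ii$ \emph{stable} if there is an infinite $F\subseteq Z$ in $\Ii$ such that for almost all $p$, every length of a block of $Z$ inside $F_p$ also occurs as such a length inside $F_{p+1}$. By the Claim, this condition on $F$ is equivalent to the following MSO statement. For every test $E$ for $F$, and every choice $C$ of one block of $Z$ inside each block of $F$ that begins in $E$, there is a choice $C'$ of one block of $Z$ inside each of the immediately following blocks of $F$ such that $C\trianglelefteq_E C'$ and $C'\trianglelefteq_E C$. The choices needed for either direction of this equivalence can be made computably in $A$.

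If $Z$ is stable, then $m\in[Z]$ iff the length $m+1$ occurs at least once beyond a certain fixed point. So $[Z]$ is $A$-c.e. Conversely, a nonempty set with an $A$-computable enumeration $m_0,m_1,\ldots$ has a stable code: let $F_p$ consist of blocks of lengths $m_0+1,\dots,m_p+1$. Hence the $A$-c.e.\ sets are definable in the interpreted structure. So is $\Ii$, the family of $A$-c.e.\ sets with $A$-c.e.\ complements.

(c) By (a), only these degrees can occur, and $\mathbf 0$ does. Every degree $\ge\mathbf 0^{(\omega)}$ contains a set of the form $E^{(\omega)}$ \cite{macintyre}, so it suffices to realize these.

Fix an arithmetical $3$-generic set $G$ with columns $A_i$, and let $G_i$ be the join of all columns other than $A_i$. By the standard properties of generic sets \cite{jockusch}, $G_i''\equiv_T G_i\oplus\emptyset''$ and $A_i\not\le_T G_i\oplus\emptyset''$. Thus $A_i$ is not $\Pi^0_2$ in $G_i$. Let $\Ii$ be the Turing ideal generated by $\{A_i:i\in E\}$. Then $i\in E$ iff $A_i\in\Pi^0_2(\Ii)$, so $E$ is definable in $(\omega,\Pi^0_2(\Ii))$.

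All members of $\Ii$ are computable from $G$, so $\Ii$ is not closed under jump and $\Ch_1$ fails in it. Theorem \ref{thm:interpretation}(b) now gives $E^{(\omega)}\le_T\MSO(\Ii)$. The converse reduction holds because $\Ii$ has an enumeration that is arithmetical in $E$.
\end{proof}

\begin{corollary}
With set quantifiers ranging over the computable, the arithmetical or the hyperarithmetical sets, the MSO theory of the binary tree is Turing equivalent to $\emptyset^{(\omega)}$, $\emptyset^{(\omega+\omega)}$ or $\mathcal O^{(\omega)}$, respectively.
\end{corollary}

\begin{proof}
None of the three ideals satisfies $\mathsf{ATR}_0$ \cite{simpson}, which is a $\Pi^1_2$ consequence of $\Pi^1_2\ca$. So by Theorem \ref{thm:km}(c), Theorem \ref{thm:ideals}(b) applies to each of them. Let $E$ be $\emptyset$, $\emptyset^{(\omega)}$ or Kleene's $\mathcal O$, respectively. In each case $E$ is definable in $(\omega,\Ii)$, in the last one by the Spector--Gandy theorem, and $\Ii$ has an enumeration arithmetical in $E$. Hence $\mathrm{Th}(\Ii)\equiv_T E^{(\omega)}$.
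\end{proof}

\section{Reflection, sentence by sentence}\label{sec:reflection}

We can now say exactly which statements of second-order arithmetic are expressed by sentences of S2S.

\begin{theorem}\label{thm:local}
For every $L_2$ sentence $\sigma$, the following are equivalent:
\begin{itemize}
\item[$(1)$] there is a true MSO sentence $\theta$ such that $\mathsf B\vdash\sigma\Leftrightarrow\theta$,
\item[$(2)$] $\aca+\D_n\vdash\sigma$ for some $n\in\omega$,
\item[$(3)$] $\sigma$ follows over $\aca$ from a $\Pi^1_3$ theorem of $\Pi^1_2\ca$.
\end{itemize}
In particular, a $\Pi^1_3$ sentence is provable in $\Pi^1_2\ca$ if and only if it is equivalent over $\mathsf B$ to a true MSO sentence.
\end{theorem}

\begin{proof}
The equivalence of (2) and (3) is Theorem \ref{thm:km}(c).

$(1)\Rightarrow(2)$. The sentence $\sigma$ follows over $\aca$ from $\theta$ and finitely many instances of $\msoind$. All of these are true MSO sentences, so Proposition \ref{prop:true} applies.

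$(2)\Rightarrow(1)$. We may assume that $n\ge1$. Let $\theta$ be
\[\Ch_n\vee\sigma^{[n]}.\]
This sentence is true, because $\Ch_n$ is. Reason in $\mathsf B$. If $\Ch_n$ holds, then $n$ applications of Lemma \ref{lem:choice} give $\D_n$, so both $\sigma$ and $\theta$ hold. If $\Ch_n$ fails, then $\theta$ is equivalent to $\sigma^{[n]}$, which is equivalent to $\sigma$ by Theorem \ref{thm:interpretation}(a).
\end{proof}

\begin{remark}
The only part of $\msoind$ used to prove $\sigma\Leftrightarrow\theta$ is $\Ind_n$. If $\sigma$ has no set variables, then $\rca+\Ind_n$ suffices. The same argument shows that for any theory $\mathrm T\supseteq\mathsf B$, an $L_2$ sentence is equivalent over $\mathrm T$ to an MSO sentence, true or false, exactly if it is decided by $\mathrm T+\{\D_n:n\in\omega\}$. For instance, the consistency of $\Pi^1_2\ca$ is not equivalent over $\mathsf B$ to any MSO sentence.
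\end{remark}

We finish with the strengthening of \cite[Theorem 6.3]{km}. Here no additional induction is assumed, because the existence of a set of true sentences supplies it. This extends the way in which a decision procedure is used to obtain induction in \cite{km,kmps}.

\begin{theorem}\label{thm:global}
For every $k\ge1$ and all sufficiently large $r\in\omega$, the following are equivalent over $\aca$:
\begin{itemize}
\item[$(1)$] all parity games are positionally determined,
\item[$(2)$] $\forall x\,[\sdet{x}]$,
\item[$(3)$] every tree automaton has a complement,
\item[$(4)$] some Turing machine decides the truth of MSO sentences of depth at most $r$,
\item[$(4^*)$] the true MSO sentences of depth at most $r$ form a set, and this set is $\Sigma^1_k$-definable without set parameters,
\item[$(5)$] $\rfn$.
\end{itemize}
Moreover, $(4^*)$ with $\Sigma^0_k$ in place of $\Sigma^1_k$ implies $\aca$ over $\rca$.
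\end{theorem}

\begin{proof}
Let $V(e,m)$ be a universal lightface $\Sigma^1_k$ formula. Definability in $(4^*)$ means that the set equals $\{m:V(e,m)\}$ for some $e$.

Theorem \ref{thm:km}(a) gives $(1)\Rightarrow(3)\Rightarrow(2)$ and $(1)\Rightarrow(4)$, and Theorem \ref{thm:py} gives $(2)\Rightarrow(5)$. The implication $(5)\Rightarrow(1)$ is as in \cite{km}: by Theorem \ref{thm:km}(b), $\aca$ verifies that for each $x$, the $\Pi^1_3$ sentence stating positional determinacy for index $(0,x)$ is provable in $\Pi^1_2\ca$. Since $(4)\Rightarrow(4^*)$ is trivial, it remains to prove $(4^*)\Rightarrow(2)$.

The argument uses finitely many uniform families of sentences, which depend only on $k$. We take $r$ to be a bound on their depths. Let $H=\{m:V(e,m)\}$ be the set of true sentences of depth at most $r$, and suppose that (2) fails. The set $\{x:\D_x\notin H\}$ exists and is nonempty, so it has a least element $x$, and $x\ge1$. By Lemma \ref{lem:choice}, $\Ch_x$ fails.

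Next we check $\Ind_x$. Let $\psi$ be one of its three induction formulas. For $d\in\bbn$, let $\eta_d$ be the sentence
\[\forall\bar X\,\bigl[\psi(0,\bar X)\wedge\forall i\,(\psi(i,\bar X)\Rightarrow\psi(i+1,\bar X))\Rightarrow\psi(d,\bar X)\bigr],\]
where the node $0^d$ is named by a single block of quantifiers describing the path to it. The depth of $\eta_d$ is bounded independently of $x$ and $d$. The set $\{d:\eta_d\in H\}$ contains $0$ and is closed under successor, so it is all of $\bbn$. Thus $\Ind_x$ holds, and Theorem \ref{thm:interpretation}(a) is available.

Let $\sigma(m)$ be $\neg V(m,m)$. Let $\nu_m(X)$ say that $X\subseteq\bbn$ is infinite and almost all of its blocks have length $m+1$. This can be written with one block of quantifiers over $m+2$ consecutive nodes, so the family $\nu_m$ is uniform. Let $\theta_m$ be
\[\exists X\,\bigl(\nu_m(X)\wedge\sigma^{[x]}(X)\bigr),\]
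whose depth is again bounded independently of $x$ and $m$. For every $m$,
\[\neg V(m,m)\ \Leftrightarrow\ \theta_m\in H\ \Leftrightarrow\ V(e,\ulcorner\theta_m\urcorner).\]
The right-hand side is a $\Sigma^1_k$ property of $m$ with the number parameters $e$ and $x$. So it is equivalent to $V(e',m)$ for some $e'$. Taking $m=e'$ gives a contradiction.

For the last assertion, reason in $\rca$ and let $V$ be a universal $\Sigma^0_k$ formula. If $\aca$ fails, then $\Ch_1$ fails by Lemma \ref{lem:choice}. The previous two paragraphs then apply with $x=1$, since $\sigma$ now has no set variables.
\end{proof}

\section{Further work}\label{sec:further}

\begin{description}
\item[Induction] The best possible form of Theorem \ref{thm:local} would have no induction in its base theory. We have neither proved nor refuted that form. Beyond $\Sigma^0_2$-induction, our proof needs only the two finite choices in Lemma \ref{lem:dim}(b). Is the consistency of Peano arithmetic equivalent over $\aca$ alone to an MSO sentence?

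\item[Arbitrary ideals] For a Turing ideal that is neither principal nor closed under jump, we interpret $\Pi^0_2(\Ii)$ rather than $\Ii$. Does $\MSO(\Ii)$ determine $\mathrm{Th}(\Ii)$ whenever it differs from S2S?

\item[Quantifier complexity] Over $\Pi^1_2\ca$, decidability of the $\Pi^1_3$ fragment of MSO already implies reflection \cite{km}. Our sentences have more alternations, and Theorem \ref{thm:global} does not recover the bound $3$. What is the least fragment for which it holds over $\aca$?
\end{description}

\end{document}
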